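\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbf{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\AP}{\mathrm{AP}}
\newcommand{\Top}{\mathrm{Top}_k}
\newcommand{\dd}{\,\mathrm{d}}

\title{A Short Proof for Anonymous Pricing in Large Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jin and Li showed that in a large market with $k$ units and quasi-regular unit-demand buyers, the optimal mechanism earns at most $2+O(1/\sqrt k)$ times the revenue of one anonymous price, and that the worst ratio, about $2.47$, occurs at $k=1$. We give a short proof that uses only Myerson's virtual value bound and elementary probability. Its main step compares the profit from a buyer at cost $t$ with the revenue from the random price $t/U$, where $U$ is uniform on $[0,1]$. The same argument identifies the exact ratio for every $k$ and shows that it is less than $2+1/k$.
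\end{abstract}

{\small
\noindent\textbf{Keywords---} anonymous pricing, large markets, quasi-regularity, approximation

\noindent\textbf{JEL---} D44, D47}

\section{Introduction}

A seller with one item loses only a constant factor by quoting the same price to everyone. For independent regular buyers the factor is about $2.62$ \citep{AHNPY19,JLQTX19,JLTX20}. With $k$ units it grows to $\Theta(\log k)$ \citep{HR09,JJLZ22}. \citet{JL26a} discovered that a constant factor returns when every buyer is small relative to the market.

This paper gives a direct proof of their theorem. The following comparison shows how smallness enters.

\begin{example}
Suppose that the seller cuts a price from $1$ to $0.1$. If the buyer's value is $1$ for sure, she loses $90\%$ of her revenue. If instead the buyer is quasi-regular and accepts even the lower price with probability at most $1\%$, she loses at most $1\%$ (see Definition~\ref{def:qr}).
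\end{example}

Thus, supply aside, one low price collects from small buyers almost everything that higher personalized prices would collect. We apply this observation to the given distributions, without first transforming the market.

\subsection{Results and Techniques}

Let $\rho_k$ be the worst-case ratio of optimal revenue to anonymous pricing revenue, with $k$ units and quasi-regular buyers, in the large market limit.

\medskip
\noindent\textbf{Main Theorem.} \emph{For every $k$ we have $2\le\rho_k<2+1/k$. The largest ratio is $\rho_1=2.47\ldots$, and $\rho_k<2.43$ for all $k\ge2$.}
\medskip

This contains the theorem of \citet{JL26a} and improves its error term from $O(1/\sqrt k)$ to $1/k$. Theorem~\ref{thm:main} also gives a formula for each $\rho_k$. There are two ingredients.

\medskip
\noindent\textbf{Reduction to a random price.} The best profit from a small buyer at cost $t$ is essentially at most the revenue from offering him the price $t/U$ (Lemma~\ref{lem:price}). This price is the same for all buyers. Summing over them therefore bounds their virtual values by total demand at anonymous prices.

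\medskip
\noindent\textbf{Order statistics through a random supply.} When the number of willing buyers is Poisson with mean $\lambda$, expected sales equal $\E\min\{\lambda,\Gamma\}$ for a Gamma variable $\Gamma$ of mean $k$. We treat $\Gamma$ as the supply and choose the best cost $t$ for each of its realizations. The resulting bound is tight.

\subsection{Related Work}

The theorem and the constant $2.47$ are due to \citet{JL26a}. So are the Poisson description of a large market and the extremal revenue profile, called $B$ below. Their proof starts from the $O(\log k)$ bound of \citet{JJLZ22}. It then flattens negative virtual values, splits each buyer into triangular buyers, estimates every order statistic, and identifies a worst-case instance. The cases $k=2,3,4$ are settled by separate numerical computations. Our upper bound needs no prior approximation result and no modification of the instance, and one inequality covers all $k\ge2$.

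More recently, \citet{JL26b} studied sellers who use $L$ price levels and may withhold offers, under the weaker assumption that removing one buyer barely changes optimal revenue. They pass through an auxiliary market of budgeted buyers. For $L=1$, their finite-market bound tends to $2/(1-k^ke^{-k}/k!)$ in the large market limit. This is $2+O(1/\sqrt k)$, but it is about $3.16$ at $k=1$, so it does not give the sharp constant or locate the worst $k$. We do not address their more general model.

Several of our tools are standard. The comparison of Bernoulli sums with Poisson variables goes back to \citet{H56}; see \citet{Y11} and \citet{CDL20} for its role in pricing. Splitting a value at a threshold $t$ is familiar from prophet inequalities \citep{SC84}, and is dual to the ex ante relaxation used by \citet{AHNPY19}. Our lower bound follows \citet{JLTX20} and \citet{JL26a} in using many small buyers who make all relevant anonymous prices equally good.

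\section{Model}

There are $k$ identical units and finitely many unit-demand buyers with quasilinear utilities and independent values $v_i\ge0$. Write $d_i(p)=\Pr[v_i\ge p]$ and $r_i(p)=p\,d_i(p)$. The \emph{monopoly revenue} of buyer $i$ is $r_i^*=\sup_p r_i(p)$.

\paragraph{Mechanisms}
Let $\OPT$ be the supremum of expected revenue over Bayesian incentive compatible, interim individually rational mechanisms. We assume $0<\OPT<\infty$. Anonymous pricing earns
\[
\AP=\sup_{p>0}\ p\cdot\E\min\bigl\{k,\ \#\{i:v_i\ge p\}\bigr\}.
\]

\paragraph{Revenue Curves}
The revenue curve of buyer $i$ is $R_i(q)=q\cdot\sup\{p:d_i(p)\ge q\}$ for $q\in(0,1]$. He is \emph{regular} if it is concave. Let $\bar R_i$ be its least continuous concave majorant on $[0,1]$. Put $a_i=\bar R_i(0)\ge0$, which vanishes unless $v_i$ has a heavy tail. Let $\phi_i$ be the positive part of the ironed virtual value, that is, of the slope of $\bar R_i$ at the buyer's uniformly distributed quantile. The $\phi_i$ are independent.

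Write $\Top$ for the sum of the $k$ largest entries of a vector, padded with zeros if necessary. We use the virtual value bound of \citet{M81}, in the revenue curve form of \citet{BR89}:
\begin{gather}
\OPT\le\sum_i a_i+\E\,\Top(\phi),\label{eq:myerson}\\
a_i+\E(\phi_i-t)^+=\sup_{p\ge t}\,(p-t)\,d_i(p)\qquad(t\ge0).\label{eq:profit}
\end{gather}
These hold with atoms and unbounded supports as well.\footnote{A monotone interim allocation $x_i$ is a mixture of threshold rules. A rule that serves the top $q$ quantiles earns at most $\bar R_i(q)=a_i+\int_0^q\bar R_i'$. So buyer $i$ pays at most $a_i+\E[\phi_ix_i]$ in expectation, and summing gives \eqref{eq:myerson}. Both sides of \eqref{eq:profit} equal $\max_q(\bar R_i(q)-tq)$.}

\begin{definition}[Quasi-regular Distributions]\label{def:qr}
Buyer $i$ is \emph{quasi-regular} if $r_i(p)/(1-d_i(p))\in[0,\infty]$ is nonincreasing in $p>0$.
\end{definition}

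This is the usual definition: the ratio is minus the conditional expected virtual value below $p$. Regular buyers are quasi-regular \citep{FJ25}.

\paragraph{Large Markets}
As in \citet{JL26a}, a market is \emph{$\epsilon$-large} if $r_i^*\le\epsilon\cdot\OPT$ for all $i$. We define $\rho_k$ as the limit, as $\epsilon\downarrow0$, of the supremum of $\OPT/\AP$ over $\epsilon$-large markets with $k$ units and quasi-regular buyers.

\section{Approximation of Anonymous Pricing}

Let $(P_\lambda)_{\lambda\ge0}$ be a Poisson process of rate one, and let $\Gamma$ be its $k$th arrival time, so that $\E\,\Gamma=k$. Define
\begin{equation}\label{eq:m}
m(\lambda)=\E\min\{k,P_\lambda\}=\E\min\{\lambda,\Gamma\}.
\end{equation}
The two expressions agree because both vanish at $0$ and have derivative $\Pr[P_\lambda<k]=\Pr[\Gamma>\lambda]$. Thus $m$ is a concave increasing bijection from $[0,\infty)$ to $[0,k)$, and $m(\lambda)\le\lambda$. Set
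\[
B(p)=\begin{cases}p\cdot m^{-1}(1/p),&p>1/k,\\ \infty,&0\le p\le1/k,\end{cases}
\qquad\qquad
G(t)=\int_0^1B(t/u)\dd u.
\]
The function $B:[0,\infty)\to[1,\infty]$ is continuous. It is nonincreasing because $B(1/m(\lambda))=\lambda/m(\lambda)$ and $m$ is concave. Note that $G\ge1$, and that $G(t)=\infty$ for $t<1/k$.

\begin{theorem}\label{thm:main}
For every $k\ge1$, the ratio $\rho_k$ equals
\[
C_k:=\E\Bigl[\,\inf_{t\ge1/k}\bigl(\Gamma t+G(t)\bigr)\Bigr].
\]
With $\zeta(j)=\sum_{n\ge1}n^{-j}$, we have
\begin{equation}\label{eq:zeta}
2\le C_k\le1+\frac{\zeta(2)+\dots+\zeta(k+1)}{k}<2+\frac1k.
\end{equation}
Moreover, $C_1=2.47\ldots$, whereas $C_k<2.43$ for all $k\ge2$.
\end{theorem}

Sections~\ref{sec:price} and~\ref{sec:order} supply the two ingredients. Section~\ref{sec:asymptotic} proves \eqref{eq:zeta} and $\rho_k\le C_k$, and Section~\ref{sec:universal} compares $C_k$ with $C_1$. Markets showing $\rho_k\ge C_k$, all of them regular, are given in Appendix~\ref{sec:lower}.

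\subsection{Reduction to a Random Price}\label{sec:price}

Quasi-regularity is used only in the next lemma.

\begin{lemma}\label{lem:price}
Suppose that buyer $i$ is quasi-regular and $r_i^*\le\delta/k$, where $\delta<1$. Then for $p\ge t\ge1/k$,
\[
(p-t)\,d_i(p)\le\frac1{1-\delta}\int_0^1r_i(t/u)\dd u.
\]
\end{lemma}

\begin{proof}
For $x\in[t,p]$ we have $d_i(x)\le r_i^*/x\le\delta$, so Definition~\ref{def:qr} gives $r_i(p)\le r_i(x)/(1-\delta)$. Take $x=t/u$ and integrate over $u\in[t/p,1]$. The left side becomes $(1-t/p)\,r_i(p)=(p-t)\,d_i(p)$.
\end{proof}

\subsection{Order Statistics}\label{sec:order}

We need only the sum of the top $k$ order statistics. For a nonnegative vector $y$, it is
\begin{equation}\label{eq:top}
\Top(y)=\int_0^\infty\min\bigl\{k,\ \#\{i:y_i>x\}\bigr\}\dd x.
\end{equation}
Both $\OPT$ and $\AP$ thus involve counts truncated at $k$, to which a standard comparison applies.

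\begin{lemma}\label{lem:poisson}
Let $N$ count the successes in independent trials with success probabilities $\pi_i$, and let $\lambda=\sum_i\pi_i$. Then $\E\min\{k,N\}\ge m(\lambda)$. If all $\pi_i\le\delta<1$, then also $\E\min\{k,N\}\le m(\lambda)/(1-\delta)$.
\end{lemma}

\begin{proof}
A concave function $f$ satisfies $f(j)\le f(0)+j(f(1)-f(0))$ for integers $j\ge0$, with equality at $j=0,1$. So replacing one trial by an independent Poisson variable of the same mean cannot increase $\E\min\{k,N\}$. Replacing them all gives the first claim.

Since $-\ln(1-\pi_i)\le\pi_i/(1-\delta)$, a Poisson variable of mean $\pi_i/(1-\delta)$ stochastically dominates trial $i$. Hence $\E\min\{k,N\}\le m(\lambda/(1-\delta))\le m(\lambda)/(1-\delta)$, by concavity of $m$.
\end{proof}

Next let $b\ge0$, and let $Q\ge0$ be nonincreasing and integrable on $(b,\infty)$. By \eqref{eq:m},
\begin{equation}\label{eq:supply}
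kb+\int_b^\infty m(Q(x))\dd x
=\E\Bigl[\Gamma b+\int_b^\infty\min\{\Gamma,Q\}\Bigr]
=\E\min_{t\ge b}\Bigl(\Gamma t+\int_t^\infty Q\Bigr),
\end{equation}
where the minimum is attained at $t=\inf\{x>b:Q(x)\le\Gamma\}$.

\subsection{Asymptotic Upper Bounds}\label{sec:asymptotic}

\begin{proposition}\label{prop:upper}
Suppose that $\AP\le1$ and that every buyer is quasi-regular with $r_i^*\le\delta/k$, where $\delta<1$. Then $\OPT\le C_k/(1-\delta)^2$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:poisson} gives $p\cdot m(\sum_id_i(p))\le\AP\le1$. That is, $\sum_ir_i(p)\le B(p)$ for every $p$. Put $a=\sum_ia_i$ and $Q(x)=\sum_i\Pr[\phi_i>x]$. Summing \eqref{eq:profit} over the buyers and applying Lemma~\ref{lem:price}, we get
\begin{equation}\label{eq:tail}
a+\int_t^\infty Q\le\frac{G(t)}{1-\delta}\qquad(t\ge1/k).
\end{equation}
Now insert \eqref{eq:top} into \eqref{eq:myerson}. The levels $x<1/k$ contribute at most $1$. At levels $x\ge1/k$, Markov's inequality and \eqref{eq:profit} with $t=0$ give $\Pr[\phi_i>x]\le r_i^*/x\le\delta$. So Lemma~\ref{lem:poisson}, \eqref{eq:supply} and \eqref{eq:tail} give, in turn,
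\[
(1-\delta)\,\OPT\le a+1+\int_{1/k}^\infty m(Q(x))\dd x
=\E\min_{t\ge1/k}\Bigl(\Gamma t+a+\int_t^\infty Q\Bigr)
\le\frac{C_k}{1-\delta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{eq:zeta}]
Since $G\ge1$, we have $C_k\ge\E\,\Gamma/k+1=2$. For the upper bound, choose $t=1/k$ and substitute $u=m(\lambda)/k$:
\[
C_k\le1+G(1/k)=1+\frac1k\int_0^\infty\frac{\lambda m'(\lambda)}{m(\lambda)}\dd\lambda.
\]
Here $\lambda m'(\lambda)=\lambda\Pr[P_\lambda<k]=\sum_{j\le k}j\Pr[P_\lambda=j]=m(\lambda)-k\Pr[P_\lambda>k]$. Also $m(\lambda)\le k\Pr[P_\lambda>0]$. Therefore
\[
\frac{\lambda m'(\lambda)}{m(\lambda)}\le1-\frac{\Pr[P_\lambda>k]}{\Pr[P_\lambda>0]}=\sum_{j=1}^k\frac{\lambda^j}{j!\,(e^\lambda-1)}.
\]
Expanding $1/(e^\lambda-1)=\sum_{n\ge1}e^{-n\lambda}$ shows that the $j$th term integrates to $\zeta(j+1)$. The last inequality in \eqref{eq:zeta} holds because $\sum_{j\ge2}(\zeta(j)-1)=\sum_{n\ge2}\frac1{n(n-1)}=1$.
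\end{proof}

\begin{proof}[Proof that $\rho_k\le C_k$]
Take an $\epsilon$-large quasi-regular market with $\delta:=4k\epsilon\le1/8$. Rescale the values so that $\max\{\AP,\OPT/4\}=1$. Then $r_i^*\le4\epsilon=\delta/k$. Since $C_k<3$, Proposition~\ref{prop:upper} gives $\OPT\le C_k/(1-\delta)^2<4$. This forces $\AP=1$, and so
\[
\frac{\OPT}{\AP}\le\frac{C_k}{(1-4k\epsilon)^2}.
\]
Now let $\epsilon\downarrow0$.
\end{proof}

\subsection{Universal Upper Bounds}\label{sec:universal}

\paragraph{Case $k=1$.}
Here $m(\lambda)=1-e^{-\lambda}$, so $B(p)=-p\ln(1-1/p)=\sum_{j\ge1}p^{1-j}/j$ for $p>1$. For $t\ge1$, termwise integration gives
\[
G(t)=\sum_{j\ge1}\frac{t^{1-j}}{j^2}=1+\int_t^\infty Q^*,
\qquad\text{where}\quad Q^*(x)=\sum_{j\ge2}\frac{j-1}{j^2}\,x^{-j}.
\]
By \eqref{eq:supply} with $b=1$,
\begin{equation}\label{eq:C1}
C_1=2+\int_1^\infty\bigl(1-e^{-Q^*(x)}\bigr)\dd x.
\end{equation}
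This is the integral that \citet{JL26a} evaluate as approximately $2.4762$. Appendix~\ref{sec:digits} shows how to check $2.47<C_1<2.48$ by hand.

\paragraph{Cases $k\ge2$.}
As $\zeta$ is decreasing, the average in \eqref{eq:zeta} decreases with $k$. Hence
\[
C_k\le1+\frac{\zeta(2)+\zeta(3)}2<1+\frac{1.65+1.21}{2}=2.43<C_1.
\]

\appendix
\section{Remaining Proofs}

\subsection{Lower Bounds}\label{sec:lower}

We show that $\rho_k\ge C_k$ by cutting $B$ into slices of height $1/n$, one per buyer. For an integer $n>k$, take $n^2$ buyers with
\[
w_i=\max\{p\le n:B(p)\ge i/n\}\ge\frac1k,
\qquad
d_i(p)=\min\Bigl\{1,\frac1{np}\Bigr\}\cdot\mathbf 1[p\le w_i].
\]
Buyer $i$ has revenue curve $\min\{w_iq,1/n\}$, so he is regular and $r_i^*=1/n$. Let $B_n(p)=\frac1n\#\{i:w_i\ge p\}$. This equals $\min\{n,\lfloor nB(p)\rfloor/n\}$ for $p\le n$, and $0$ for $p>n$. Thus $B_n\le B$, and by continuity of $B$ we have $B_n(p_n)\to B(p)$ whenever $p_n\to p<\infty$.

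\paragraph{Anonymous pricing.}
A price $p\le1/k$ earns at most $1$. At a price $p>1/k$, the acceptance probabilities are at most $k/n$ and sum to $B_n(p)/p\le m^{-1}(1/p)$. By Lemma~\ref{lem:poisson}, $\AP\le1/(1-k/n)$.

\paragraph{Optimal revenue.}
Offer each buyer the price $w_i$, highest price first, while units remain. This earns $\Top(Y)$, where $Y_i=w_i\mathbf 1[v_i=w_i]$. The function $Q(x)=\sum_i\Pr[Y_i>x]$ satisfies
\[
\int_t^\infty Q=\frac1n\sum_i\Bigl(1-\frac t{w_i}\Bigr)^+=\int_0^1B_n(t/u)\dd u.
\]
So \eqref{eq:top}, Lemma~\ref{lem:poisson} and \eqref{eq:supply} with $b=0$ give $\OPT\ge\E M_n$, where
\[
M_n=\min_{t\ge0}\Bigl(\Gamma t+\int_0^1B_n(t/u)\dd u\Bigr).
\]
Fix $\Gamma>0$. Pass to a subsequence along which $M_n$ tends to its lower limit and the minimizers tend to some $\tau\in[0,\infty]$. If $\tau=\infty$, the lower limit is infinite. Otherwise it is at least $\Gamma\tau+G(\tau)$, by Fatou's lemma. Since $G$ is infinite below $1/k$, in both cases $\liminf_nM_n\ge\inf_{t\ge1/k}(\Gamma t+G(t))$. Applying Fatou's lemma to the expectation over $\Gamma$ gives $\liminf_n\OPT\ge C_k$.

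For any $\epsilon>0$, these markets are therefore $\epsilon$-large once $n$ is large, and $\liminf_n\OPT/\AP\ge C_k$. Hence $\rho_k\ge C_k$. \qed

\subsection{The Digits of $C_1$}\label{sec:digits}

With $y=1/x$, we have $e^{-Q^*(x)}=(1-y)\exp\bigl(\sum_{j\ge1}y^j/j^2\bigr)=(1-y)\sum_{n\ge0}c_ny^n$, where $c_0=1$ and $nc_n=\sum_{j=1}^nc_{n-j}/j$. By the exponential formula, $c_n$ is the expected reciprocal of the product of the cycle lengths of a uniform permutation of $n$ points. Deleting the last point from its cycle preserves uniformity and cannot increase that product, so $c_n$ is nonincreasing. Since $c_1=1$, termwise integration in \eqref{eq:C1} gives
\[
C_1=2+\sum_{n\ge1}\frac{c_n-c_{n+1}}n,
\]
a series of nonnegative terms. To four decimals, $c_2,\dots,c_{10}$ are
\[
0.7500,\ \ 0.5278,\ \ 0.3715,\ \ 0.2671,\ \ 0.1972,\ \ 0.1494,\ \ 0.1160,\ \ 0.0921,\ \ 0.0745.
\]
The first nine terms sum to a number between $0.4708$ and $0.4711$. The others sum to at most $c_{10}/10<0.0075$. Hence $2.47<C_1<2.48$.

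\end{document}
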